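\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\umf}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\df}{\emph}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sam}{Sa}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}

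\title{Minimal dynamics of homeomorphism groups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-metrizable universal minimal flow (UMF) may still have a concrete description, as a highly proximal extension of a metrizable flow. Many kaleidoscopic groups behave in this way. We prove that no such description exists for the homeomorphism group of a closed surface, or for its identity component. The UMFs of these groups have $\pi$-weight $2^{\aleph_0}$, the largest possible value, just as for countably infinite discrete groups. In particular, the UMFs for the sphere and the projective plane have no comeager orbit, which answers questions of Gutman--Tsankov--Zucker and Basso--Codenotti--Vaccaro. The main tool is a rigidity theorem for planar arcs that zigzag through spirals. It produces arbitrarily large distances inside every open set of maximal chains of continua.
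\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Homeomorphism groups of closed surfaces are among the most natural large Polish groups. This paper concerns their \df{flows}, that is, their continuous actions on compact Hausdorff spaces. A flow is \df{minimal} when all of its orbits are dense. All minimal flows of a topological group $G$ are factors of a single one, the \df{universal minimal flow (UMF)} $\umf(G)$.

In dimension one, the picture is as simple as it could be. Pestov~\cite{Pes98} showed that the UMF of $\Homeo_+(S^1)$ is the circle. Uspenskij~\cite{Usp} showed that the analogous statement fails in higher dimensions. His argument drew attention to the compact metrizable space $\Phi(X)$ of maximal chains of subcontinua of a manifold $X$, and Gutman~\cite{Gut} proved that this flow is minimal. Pestov \cite[Open Problem~6.4.13]{Pes06} asked for an explicit description of $\umf(\Homeo(X))$ for closed manifolds $X$ and named $\Phi(X)$ as a candidate.

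The word ``explicit'' has since been given three increasingly generous meanings. The first is that $\umf(G)$ is metrizable, as in the examples of Kechris, Pestov, and Todor\v{c}evi\'c~\cite{KPT}. The second, which follows from the first by \cite{BMT}, is that $\umf(G)$ has a comeager orbit. It is then the Samuel compactification of a homogeneous space~\cite{Zuc}. Kwiatkowska~\cite{Kwi} found groups that separate these two conditions, and Basso and Tsankov~\cite{BT} found many more among the kaleidoscopic groups. Their calculations also illustrate the third meaning. If $\Gamma$ is a transitive permutation group with extremely amenable point stabilizers, then the UMF of the kaleidoscopic group $\mathcal K(\Gamma)$ is the universal \emph{highly proximal} extension of a metrizable flow, namely a Wa\.zewski dendrite. Such an extension need not be metrizable, but it is built canonically from the regular open sets of the smaller flow.

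All three conditions force $\umf(G)$ to have countable \df{$\pi$-weight}. This is the least size of a \df{$\pi$-base}, a family of non-empty open sets that has a member inside every non-empty open set. At the opposite extreme, the UMF of a countably infinite discrete group has $\pi$-weight $2^{\aleph_0}$. This is due to Balcar and B{\l}aszczyk~\cite{BB} for $\Z$ and to Glasner, Tsankov, Weiss, and Zucker~\cite{GTWZ} in general. Basso and Zucker~\cite{BZ} ask how wild the minimal dynamics of a group must be once there is no comeager orbit.

For a closed surface $\Sigma$, let $\Homeo_0(\Sigma)$ denote the group of homeomorphisms isotopic to the identity. Gutman, Tsankov, and Zucker~\cite{GTZ} proved that its UMF is not metrizable. Basso, Codenotti, and Vaccaro~\cite{BCV} proved that it has no comeager orbit, except possibly when $\Sigma$ is the sphere or the projective plane. For every surface, these results leave room for a description of the third kind, and in particular for Pestov's candidate to be right up to a highly proximal extension. Our main theorem excludes this.

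\emph{Throughout the paper, $\Sigma$ is a closed, connected surface and $G$ is a group with $\Homeo_0(\Sigma) \leq G \leq \Homeo(\Sigma)$, with the topology of uniform convergence.}

\begin{theorem}[cf. Theorem~\ref{th:weight}]\label{th:intro:weight}
The $\pi$-weight of $\umf(G)$ is $2^{\aleph_0}$.
\end{theorem}

\begin{cor}\label{c:intro:hp}
$\umf(G)$ is not a highly proximal extension of $\Phi(\Sigma)$, nor of any other flow of weight less than $2^{\aleph_0}$.
\end{cor}

If $G$ has infinitely many components, Theorem~\ref{th:intro:weight} follows from \cite{GTWZ} applied to the group of components. The interest lies in the connected groups, and above all in the sphere. Its homeomorphism group has bounded orbits in every isometric action (see Cornulier's appendix to \cite{CF}), so it has no large-scale geometry from which flows could be built.

The two cases left open in \cite{BCV}, the first of which is \cite[Question~1.3]{GTZ}, are settled along the way.

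\begin{cor}[cf. Corollary~\ref{c:meager}]\label{c:intro:meager}
$\umf(G)$ has no comeager orbit, and all orbits in $\Phi(\Sigma)$ are meager.
\end{cor}

We deduce Theorem~\ref{th:intro:weight} from an independence statement.

\begin{theorem}[cf. Theorem~\ref{th:independent}]\label{th:intro:independent}
There are continuous functions $f_\xi \colon \umf(G) \to [0,1]$, indexed by $\xi \in 2^\N$, such that for all distinct $\xi_1, \ldots, \xi_n$ and all $g_1, \ldots, g_n \in G$, the map
\[
z \mapsto \big(f_{\xi_1}(g_1 z), \ldots, f_{\xi_n}(g_n z)\big)
\]
sends $\umf(G)$ onto $[0,1]^n$.
\end{theorem}

We now describe the methods. To prove Theorem~\ref{th:intro:independent}, we construct uniformly continuous functions on $G$ that obey infinitely many constraints. For a discrete group, such constraints can be added one after another. Here each new constraint uses up part of a fixed Lipschitz bound. To continue forever, we need to spread the later constraints over longer and longer distances.

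We find these distances inside small open sets of chains. Consider the chains that begin by following a thin zigzag, each lap of which is decorated with long spirals. A small homeomorphism that takes one such chain to another cannot separate two strands that pass through the same spiral. It follows that it preserves differences of lap numbers up to a bounded factor, however many laps there are (Theorem~\ref{th:rigidity}). This gives a new coordinate, in which the original homeomorphisms are as small as we like. The conclusion has the same form as the hypothesis, so the argument can be iterated.

Winding numbers were first used to keep open sets of chains apart in \cite{GTZ}, and the idea was developed in \cite{BCV}. There the chain winds around a fixed cycle of the space. On the sphere, the chain itself can block all such cycles, and we let one strand of the chain wind around another instead. Computing a $\pi$-weight from an independent family follows \cite{BB, GTWZ}, and we obtain a perfect such family by a fusion in the style of Mycielski~\cite{Myc}.

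After some preliminaries, Section~\ref{sec:winding} introduces the relations to which the rigidity theorem applies, and Section~\ref{sec:rigidity} proves it. The Lipschitz functions are constructed in Section~\ref{sec:schemes}. The results about UMFs are proved in Section~\ref{sec:umf}.

\section{Preliminaries on flows and chains}

\subsection{Universal minimal flows}

The UMF is isomorphic to any minimal subflow of the Samuel compactification $\Sam(G)$. This flow contains $G$ as a dense orbit, and a bounded function $f \colon G \to \R$ extends continuously to it provided that $\sup_g |f(vg) - f(g)| \to 0$ as $v \to 1$. A factor map is \df{highly proximal} if every non-empty open set contains a fiber.

\begin{lemma}\label{l:weight}
The following hold:
\begin{enumerate}
\item The $\pi$-weight of $\umf(G)$ is at most $2^{\aleph_0}$.
\item A highly proximal extension of a flow of weight $\kappa$ has $\pi$-weight at most $\kappa$.
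\item If $\umf(G)$ has a comeager orbit, then its $\pi$-weight is countable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) $\umf(G)$ is a separable regular space.

(ii) An open set that contains a fiber contains the preimage of a non-empty open set. So the preimages of the non-empty members of a base form a $\pi$-base.

(iii) By \cite{Zuc}, $\umf(G)$ is then the Samuel compactification of $G/H$ for some closed subgroup $H$. The interiors of the closures of the non-empty basic open subsets of $G/H$ form a countable $\pi$-base.
\end{proof}

\subsection{Chains and rays}

Let $C(\Sigma)$ be the space of subcontinua of $\Sigma$ with the Hausdorff metric. A \df{chain} is a maximal linearly ordered subset of $C(\Sigma)$. Its least element is a single point, the \df{root}. The chains form a compact metrizable space $\Phi = \Phi(\Sigma)$ in the Vietoris topology, and the root depends continuously on the chain.

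\begin{fact}[{\cite[Theorem~6.5]{Gut}}]\label{f:minimal}
The flow $\Homeo_0(\Sigma) \curvearrowright \Phi$ is minimal.
\end{fact}

A \df{chart} is an open subset of $\Sigma$ identified with $\R^2$ by a homeomorphism. The following is a standard consequence of the Schoenflies theorem (see \cite{Moi}).

\begin{fact}\label{f:arcs}
For any continuous injections $\alpha, \beta \colon [0,1] \to \Sigma$, there is $g \in \Homeo_0(\Sigma)$ with $g \circ \alpha = \beta$. In particular, every arc is a straight segment in some chart.
\end{fact}

Fix a continuous injection $\gamma_0 \colon [0, \infty) \to \Sigma$ with dense image. A \df{ray} is a map of the form $g \circ \gamma_0$ with $g \in G$, and $\cR$ denotes the set of rays. The group $G$ acts freely and transitively on $\cR$. By Fact~\ref{f:arcs}, every arc is traced by an initial segment of a ray.

The initial segments $\gamma[0,t]$ of a ray $\gamma$, together with $\Sigma$, form a chain. We give $\cR$ the (non-Hausdorff) topology pulled back from $\Phi$. Note that a ray remembers its parametrization, although the topology does not.

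\begin{lemma}\label{l:rays}
The following hold:
\begin{enumerate}
\item The topology of $\cR$ is generated by the sets of rays that have an initial segment in a given open subset of $C(\Sigma)$.
\item If $U \sub \cR$ is open and non-empty, then there is a finite $F \sub G$ with $F^{-1} U = \cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set of chains meeting a given open subset of $C(\Sigma)$ is open in $\Phi$. Two distinct chains have incomparable members, and incomparability is an open condition. So these sets generate a Hausdorff topology, which by compactness is that of $\Phi$. It remains to note that the initial segments of a ray converge to $\Sigma$.

(ii) This follows from Fact~\ref{f:minimal} and compactness.
\end{proof}

\section{Winding and tame relations}\label{sec:winding}

\subsection{Gauges}

We write points of a chart as $(x,y)$. The \df{winding} of a path around a point not on it is the total increment of the argument, as seen from that point. For an injective path $\alpha$ and a time $t$ outside the closed interval with endpoints $s_1$ and $s_2$, let $\omega_\alpha(s_1, s_2; t)$ be the winding of $\alpha$ around $\alpha(t)$ from time $s_1$ to time $s_2$. We will use three elementary facts.
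\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If a path misses the horizontal line through a point, then its winding around that point is less than $\pi$ in absolute value.
\item\label{W2} A map $(x,y) \mapsto (x, cy + c')$ with $c > 0$ changes windings by less than $\pi$.
\item\label{W3} Suppose that an open disc lies in two charts. Then there are a sign and a continuous function $\lambda$ on the pairs of distinct points of the disc such that, for paths in the disc, the windings in the two charts satisfy
\[
\omega'_\alpha(s_1,s_2;t) = \pm\, \omega_\alpha(s_1,s_2;t) + \lambda(\alpha(s_2), \alpha(t)) - \lambda(\alpha(s_1), \alpha(t)).
\]
\end{enumerate}
The last one holds because, in either chart, the direction map from the space of such pairs to the circle is a homotopy equivalence.

The next definition says what it means for two rays to be close with respect to some coordinate. The numbers that appear here and below matter only through their relative sizes.

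\begin{defn}\label{df:gauge}
Let $U \sub \cR$ be open and let $E$ be a symmetric relation on $U$. A \df{gauge} for $E$ is a chart $\Omega$ with a continuous pseudometric $d$ that has the following properties. Every $\alpha \in U$ reaches $d$-distance $100$ from $\alpha(0)$ without leaving $\Omega$, and we denote by $T_\alpha$ the first time at which it does so. Moreover, there is a constant $B$ such that for all $(\alpha, \alpha') \in E$ and all times in $[0, \min(T_\alpha, T_{\alpha'})]$:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $|d(\alpha(s), \alpha(t)) - d(\alpha'(s), \alpha'(t))| \leq 1$;
\item\label{G2} $|\omega_\alpha(s_1,s_2;t) - \omega_{\alpha'}(s_1,s_2;t)| \leq B$ whenever these windings are defined and $d(\alpha(s_k), \alpha(t)) \geq 3$ for $k = 1,2$.
\end{enumerate}
The relation $E$ is \df{tame} if it has a gauge.
\end{defn}

Tameness passes to symmetric subrelations and to open subsets. It is also invariant under $G$, since a gauge can be pulled back by a homeomorphism.

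The \df{radius} of $\alpha$ at a time $t \leq T_\alpha$ is $\max_{s \leq t} d(\alpha(0), \alpha(s))$. Finitely many gauges on $U$ are \df{synchronized} at $\gamma \in U$ if there are times $t_1 < t_2$ such that, in each of the gauges, the radius of $\gamma$ lies in $(40,50)$ at time $t_1$ and in $(60,90)$ at time $t_2$. By Lemma~\ref{l:rays}, this is an open condition on $\gamma$. A single gauge is synchronized at every ray of $U$.

Fix a metric on $\Sigma$ and let $\|g\|$ be the largest distance by which $g$ moves a point.

\begin{lemma}\label{l:ambient}
There is $\rho > 0$ such that every ray has an open neighborhood on which the relation $\{(\alpha, g\alpha) : \|g\| < \rho\}$ is tame.
\end{lemma}
\begin{proof}
Cover $\Sigma$ by the open unit discs of finitely many charts. Choose $\rho$ so that, in each of these charts, every $g$ with $\|g\| < \rho$ moves the points of the disc $\Delta$ of radius $3$ by less than $1/200$. Let $U$ consist of the rays that start in the unit disc of one of the charts, and let $d$ be $100$ times the Euclidean metric. Then \ref{G1} is clear.

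Let $q'$ lie in the disc of radius $2$. The angle from $q - q'$ to $gq - gq'$ is less than $\pi/6$ in absolute value on the set $\{q \in \Delta : d(q,q') \geq 3\}$. This set is a deformation retract of $\Delta \setminus \{q'\}$, so the principal branch of the angle extends continuously to $\Delta \setminus \{q'\}$. Hence \ref{G2} holds with $B = \pi/3$.
\end{proof}

\subsection{Markers}

Let $e$ be a continuous pseudometric on the plane and let $B > 0$. A path \df{$(e,B)$-wraps} a set $O$ if it meets $O$ and has a subpath with the following properties: the subpath misses $O$, its endpoints are at $e$-distance at least $4$ from all points of $O$, and its winding around each point of $O$ exceeds $B$ in absolute value.

\begin{lemma}\label{l:markers}
Let $e_1, \ldots, e_n$ be continuous pseudometrics on $\R^2$ and let $l, \eta, B > 0$. There are an open set $T \sub (-\eta, l + \eta) \times (-\eta, \eta)$ and finitely many subsets of this rectangle, called \df{markers}, such that:
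\begin{enumerate}
\item\label{i:m:arc} $T$ contains an arc from $(0,0)$ to $(l,0)$ whose other points satisfy $0 < x < l$;
\item\label{i:m:meet} every path in $T$ from $\{x \leq 0\}$ to $\{x \geq l\}$ meets all markers;
\item\label{i:m:wrap} for each $j$, every path in $T$ of $e_j$-diameter at least $25$ $(e_j,B)$-wraps some marker.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with the whole rectangle and no markers, and treat the $e_j$ one at a time. Properties \ref{i:m:meet} and \ref{i:m:wrap} survive when $T$ is made smaller. So let $T$ contain an arc $\beta$ as in \ref{i:m:arc}, and let $e$ be the next pseudometric.

Cut $\beta$ into consecutive pieces, ending each piece at its first point at $e$-distance $5$ from its initial point. There are finitely many \emph{complete} pieces, possibly followed by an incomplete one, and all of them have diameter at most $10$.

In the interior of each complete piece, choose points $u^-, u, v, v^+$ in this order, with $e(u^-, v) > 4$ and $e(u,v) > 4$. By straightening $\beta$, we find a thin closed disc $D \sub T \cap \{0 < x < l\}$ that meets $\beta$ in the subarc $[u^-, v^+]$, with $u^-, v^+ \in \partial D$, and a smaller disc $D'$ in its interior that contains $[u,v]$. We take the discs $D$ to be pairwise disjoint, and each within $e$-distance $1/2$ of its piece.

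Apply a high power of the Dehn twist in each annulus $D \setminus D'$. This turns $\beta$ into an arc $\beta'$ as in \ref{i:m:arc}, whose pieces have diameter at most $11$. It turns $[u^-, u]$ into an arc $\mu$ with the same endpoints, whose winding around $v$ exceeds $B + 2$ in absolute value. Every subarc of $\beta'$ of diameter greater than $22$ contains a complete piece.

Let $r \colon \R^2 \to \beta'$ be a continuous retraction. For a small $\eps > 0$, replace $T$ by $\{q \in T : |q - r(q)| < \eps\}$, and add the $\eps$-balls around the points $v$ as new markers. If $\eps$ is small enough, a path as in \ref{i:m:meet} retracts onto a subarc containing all the points $v$, so it meets all new markers. Likewise, a path of diameter at least $25$ retracts onto a subarc containing a complete piece. It therefore meets the corresponding marker $O$, and it has a subpath whose retraction runs inside $\mu$ from one endpoint to the other. For small $\eps$, this subpath misses $O$, its endpoints are at distance at least $4$ from $O$, and its winding around any point of $O$ is within $2$ of that of $\mu$ around $v$, up to sign.
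\end{proof}

\subsection{Standard position}

Given a chart and $\eta > 0$, put $S = (-\eta, 3 + \eta) \times (-\eta, \eta)$. A ray \df{runs through} an open set $T \sub S$ if it starts at a point with $x < 0$ and has an initial segment that is contained in $T$ and meets $\{x > 3\}$. This is an open condition.

\begin{lemma}\label{l:standard}
Let $E_1, \ldots, E_n$ be relations on $U$ with gauges that are synchronized at some ray. There are a chart, numbers $\eta \in (0, 1/4)$ and $B > 0$, and continuous pseudometrics $e_j$ on the chart, depending only on the $x$-coordinates, with the following properties.
\begin{enumerate}
\item\label{i:s:U} Every ray that runs through $S$ belongs to $U$.
\item\label{i:s:diam} The strip $\{0 \leq x \leq 1\}$ has $e_j$-diameter greater than $40$. The sets $\{x \leq 0\}$ and $\{1 \leq x \leq 1 + \eta\}$ have $e_j$-diameter at most $1/4$.
\item\label{i:s:control} Let $(\alpha, \alpha') \in E_j$ both run through $S$, and suppose that $\alpha[0,\tau] \sub S \cap \{x < 1 + \eta\}$. Then $\alpha'[0,\tau] \sub S \cap \{x < 2\}$. For times in $[0,\tau]$, we have
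\[
|e_j(\alpha(s), \alpha(t)) - e_j(\alpha'(s), \alpha'(t))| \leq 2,
\]
and
\[
|\omega_\alpha(s_1,s_2;t) - \omega_{\alpha'}(s_1,s_2;t)| \leq B
\]
whenever these windings are defined and, for one of the two rays, the points at times $s_1$ and $s_2$ are both at $e_j$-distance at least $4$ from the point at time $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the gauges $(\Omega_j, d_j)$ be synchronized at $\gamma$ by the times $t_1 < t_2$. By Lemma~\ref{l:rays}, there is $t_3 > t_2$ such that $U$ contains every ray that has initial segments close enough to those of $\gamma|_{[0,t_3]}$. Choose a chart in which $\gamma|_{[0,t_3]}$ runs along the $x$-axis, with $\gamma(0) = (0,0)$ and $\gamma(t_k) = (k,0)$. Let $\hat q$ be the point of $[0,2] \times \{0\}$ nearest to $q$, and put $e_j(q,q') = d_j(\hat q, \hat q')$.

A ray that runs through $S$ has, for each $u \in [0,3]$, an initial segment within $2\eta$ of $[0,u] \times \{0\}$. So \ref{i:s:U} holds for small $\eta$, and so does \ref{i:s:diam}. We also take $\eta$ so small that the rectangle $R = [-\eta, 2] \times [-\eta, \eta]$ lies in every $\Omega_j$ and $d_j(q, \hat q) \leq 1/4$ on $R$. Then $|d_j - e_j| \leq 1/2$ on $R^2$.

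Consider the radius, in the $j$-th gauge, of a ray that runs through $S$. It is less than $51$ until the ray reaches $x = 1 + \eta$. It is less than $91$ until the ray reaches $x = 2$, and at that moment it is greater than $59$. By \ref{G1}, the radii of $\alpha$ and $\alpha'$ differ by at most $1$ as long as both are below $100$. So $\alpha'$ cannot reach $x = 2$ by time $\tau$, and $\tau \leq \min(T_\alpha, T_{\alpha'})$.

The first inequality in \ref{i:s:control} now follows from \ref{G1}. The second follows from \ref{G2}, the symmetry of $E_j$, and \ref{W3}. Indeed, by \ref{G1}, the function $\lambda$ is only evaluated on the compact set $\{(q,q') \in R^2 : d_j(q,q') \geq 2\}$, where it is bounded.
\end{proof}

Markers will be used through the following consequence of the lemma and \ref{W1}.

\begin{cor}\label{c:wrap}
In the situation of Lemma~\ref{l:standard}~\ref{i:s:control}, suppose that one of the two rays $(e_j, B + \pi)$-wraps a set $O$ during an interval $L \sub [0,\tau]$, and lies in $O$ at a time $t \leq \tau$. Then the other ray has the same $y$-coordinate at time $t$ as at some time in $L$.
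\end{cor}

\section{A rigidity theorem for zigzags}\label{sec:rigidity}

\subsection{Zigzags}

In this section, $E_1, \ldots, E_n$ are relations on $U$ with gauges that are synchronized at some ray, and we keep the notation of Lemma~\ref{l:standard}. Apply Lemma~\ref{l:markers} with $l = 1$ and with $B + 2\pi$ in place of $B$. Let $T$ be the resulting open set and let $m$ be the number of markers.

For an even number $p \geq 2$, define the \df{height} of a point by $h = (p+2)y/\eta$. In the coordinates $(x,h)$, let $Z_p$ be the union of the following open sets:
\begin{itemize}
\item the \df{laps} $T + (0,i)$, for $0 \leq i \leq p$, each carrying its own copy of the $m$ markers;
\item the connectors $(1, 1 + \eta) \times (i - \frac14, i + \frac54)$ for even $i$, and $(-\eta, 0) \times (i - \frac14, i + \frac54)$ for odd $i$, where $-1 \leq i < p$;
\item the tail $(1, 3 + \eta) \times (p - \frac14, p + \frac14)$.
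\end{itemize}
Note that $Z_p \sub S$. Let $U_p$ be the set of rays that start at height less than $-\frac12$ and run through $Z_p$. It is an open subset of $U$, and it is non-empty by Lemma~\ref{l:markers}~\ref{i:m:arc}.

Consecutive connectors lie on opposite sides of the strip $\{0 \leq x \leq 1\}$. Together with Lemma~\ref{l:standard}~\ref{i:s:diam}, this gives the first two of the following properties.
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} If the heights along a path in $Z_p$ cover $[i - \frac12, i + \frac12]$, where $0 \leq i < p$, then the path crosses lap $i$ from one side to the other. In particular, it meets all markers of that lap.
\item\label{Z2} Along a path in $Z_p$ of $e_j$-diameter at most $40$, the height varies by less than $3$.
\item\label{Z3} A path in $Z_p \cap \{x < 1 + \eta\}$ of $e_j$-diameter at least $30$ $(e_j, B + \pi)$-wraps a marker of some lap.
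\end{enumerate}
For \ref{Z3}, note that such a path has a subpath of diameter at least $29$ in the strip $\{0 \leq x \leq 1\}$. This subpath lies in a single lap, so Lemma~\ref{l:markers} and \ref{W2} apply.

For $\alpha \in U_p$, let $\tau_\alpha$ be the first time at which $\alpha$ has height $p - \frac12$. Then $\alpha[0, \tau_\alpha] \sub Z_p \cap \{x < 1 + \eta\}$, and this segment has $e_j$-diameter greater than $40$. So, once $\alpha$ and $j$ are fixed, every $s \leq \tau_\alpha$ lies in a closed interval
\begin{equation}\label{eq:Ls}
L_s \sub [0, \tau_\alpha] \quad \text{on which $\alpha$ has $e_j$-diameter exactly $30$.}
\end{equation}

\subsection{Splitting}

We first show that a tame relation cannot connect all parts of an open set.

\begin{prop}\label{p:split}
Let $E$ be a tame relation on a non-empty open set $U$. Then there are non-empty open sets $W, W' \sub U$ with $E \cap (W \times W') = \emptyset$.
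\end{prop}
\begin{proof}
We use the above with $n = 1$ and $E_1 = E$. Apply Lemma~\ref{l:markers} once more, with $l = 2$ and with $B + \pi$ in place of $B$, to obtain an open set $T'$ with $m'$ markers. Let $W'$ be the set of rays that run through $T' \cup (S \cap \{x > 2\})$, and let $W = U_p$ for some $p > 6m'$.

Suppose that $(\alpha, \alpha') \in E \cap (W \times W')$. By Lemma~\ref{l:standard}, $\alpha'[0, \tau_\alpha] \sub T'$, and $\alpha'$ has diameter at least $28$ on each $L_s$. So $\alpha'$ wraps a marker $O_s$ of $T'$ during $L_s$.

Suppose that $O_s = O_{s'}$, and take $t \leq \tau_\alpha$ with $\alpha'(t) \in O_s$. By Corollary~\ref{c:wrap}, the height of $\alpha(t)$ is attained by $\alpha$ on both $L_s$ and $L_{s'}$. By \ref{Z2}, the heights of $\alpha(s)$ and $\alpha(s')$ differ by less than $6$. Thus the interval $[-\frac12, p - \frac12]$ is covered by $m'$ sets of diameter at most $6$, which is impossible.
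\end{proof}

\subsection{Rigidity}

The main geometric result says that on a suitable smaller open set, any prescribed number of tame steps can be regarded as a single one.

\begin{theorem}\label{th:rigidity}
Let $E_1, \ldots, E_n$ be relations on $U$ with gauges that are synchronized at some ray, and let $w \geq 1$. Then there is a non-empty open $U' \sub U$ on which the following relation is tame: two rays are related if they are joined by a sequence of at most $w$ steps inside $U'$, each step belonging to some $E_j$.
\end{theorem}
\begin{proof}
We will take $U' = U_p$ for a large $p$. Put $\kappa = 120m + 7$, and note that $\kappa$ does not depend on $p$.

We begin with a single step. Fix $\alpha, \alpha' \in U_p$ with $(\alpha, \alpha') \in E_j$, and write $h(s)$ and $h'(s)$ for the heights of $\alpha(s)$ and $\alpha'(s)$. All times considered for this step lie in $[0, \tau_\alpha]$. Both rays are in $Z_p$ at these times, by Lemma~\ref{l:standard}.

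On each interval $L_s$ from \eqref{eq:Ls}, the ray $\alpha'$ has diameter at most $32$. So by \ref{Z2}, both $h$ and $h'$ vary by less than $3$ on $L_s$. By \ref{Z3}, $\alpha$ wraps a marker $O_s$ during $L_s$, and the number of its lap is within $3 + \frac14$ of $h(s)$. Corollary~\ref{c:wrap} gives
\begin{equation}\label{eq:marker}
\alpha(t) \in O_s \implies |h'(t) - h'(s)| < 3.
\end{equation}

\begin{claim*}
If $h(s), h(t) \leq p - 10$, then
\begin{equation}\label{eq:step}
1 + |h'(s) - h'(t)| \leq \kappa \big(1 + |h(s) - h(t)|\big).
\end{equation}
\end{claim*}

To prove this, suppose first that $|h(s) - h(t)| \leq 1$. Choose an interval $J \sub [0, \tau_\alpha]$ with
\[
h(J) = \big[\max(h(s) - 6, -\tfrac12),\ h(s) + 6\big].
\]
By \ref{Z1}, $\alpha$ meets both $O_s$ and $O_t$ during $J$. So by \eqref{eq:marker}, both $h'(s)$ and $h'(t)$ are within $3$ of $h'(J)$.

As $r$ ranges over $J$, the markers $O_r$ come from at most $20$ laps, so there are at most $20m$ of them. If $O_r = O_{r'}$, then \eqref{eq:marker}, applied to any time at which $\alpha$ is in this marker, gives $|h'(r) - h'(r')| < 6$. Hence the interval $h'(J)$ has length at most $120m$, and $|h'(s) - h'(t)| \leq \kappa - 1$.

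In general, $s$ and $t$ are connected by a sequence of times whose heights lie between $h(s)$ and $h(t)$, with at most $1 + |h(s) - h(t)|$ increments, each of size at most $1$. The claim follows.

Next we compare windings. Suppose that $\omega_\alpha(s_1, s_2; t)$ is defined and that, for $k = 1, 2$, both $|h(s_k) - h(t)|$ and $|h'(s_k) - h'(t)|$ are at least $3$. Then during $L_{s_k}$, neither ray attains the height that it has at time $t$. In particular, $t \notin L_{s_k}$. Choose $s_k' \in L_{s_k}$ with $e_j(\alpha(s_k'), \alpha(t)) \geq 15$. By \ref{W1}, replacing $s_k$ by $s_k'$ changes the winding of either ray by less than $\pi$. Lemma~\ref{l:standard} applies to the times $s_1', s_2', t$, so
\begin{equation}\label{eq:step-winding}
|\omega_\alpha(s_1,s_2;t) - \omega_{\alpha'}(s_1,s_2;t)| \leq B + 4\pi.
\end{equation}

Now fix an even $p \geq \kappa^{101w} + 10$, and equip the chart with the pseudometric
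\[
d(q,q') = \frac{\log\big(1 + |h(q) - h(q')|\big)}{w \log \kappa},
\]
where $h(q)$ is the height of the point $q$. We check that this is the required gauge. Every $\alpha \in U_p$ reaches distance $100$ from its starting point before time $\tau_\alpha$.

Let $\alpha_0, \ldots, \alpha_v$, with $v \leq w$, be a sequence of steps in $U_p$, and put $t_0 = T_{\alpha_0}$. By induction on $k$, using \eqref{eq:step} with $t = 0$, the height of $\alpha_k$ on $[0,t_0]$ stays within $\kappa^{100w + k} - 1$ of its initial value. In particular, it stays below $p - 10$, and $t_0 < \tau_{\alpha_k}$, so the induction can continue.

Thus \eqref{eq:step} applies on $[0,t_0]$ to each step, in both directions. Each step therefore changes $d$-distances by at most $1/w$, which gives \ref{G1}. If two points of $\alpha_0$ are at distance at least $3$, then the corresponding points of each $\alpha_k$ are at distance at least $2$, so their heights differ by at least $3$. Summing \eqref{eq:step-winding} over the steps gives \ref{G2} with the constant $w(B + 4\pi)$.
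\end{proof}

\section{Schemes of Lipschitz functions}\label{sec:schemes}

\subsection{Admissible pseudometrics}

Pseudometrics on sets of rays are allowed to take the value $\infty$.

\begin{defn}
A pseudometric $\delta$ on an open set $D \sub \cR$ is \df{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} for each $g \in G$, the function $\alpha \mapsto \delta(\alpha, g\alpha)$ is upper semicontinuous on $D \cap g^{-1}D$;
\item\label{A2} every non-empty open subset of $D$ has a non-empty open subset on which the relation $\{\delta < 10\}$ is tame.
\end{enumerate}
\end{defn}

Admissibility is preserved under pullback by elements of $G$. By Lemma~\ref{l:ambient}, the formula
\[
\delta_0(\alpha, g\alpha) = 10\|g\|/\rho
\]
defines an admissible metric on $\cR$.

\begin{lemma}\label{l:separate}
Let $\delta$ be admissible on $D$. Any two non-empty open sets $W, W' \sub D$ have non-empty open subsets at distance at least $5$ from each other.
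\end{lemma}
\begin{proof}
By \ref{A2} and Proposition~\ref{p:split}, there are non-empty open $W_0, W_1 \sub W$ with $\delta(W_0, W_1) \geq 10$. If $\delta(W_0, W') \geq 5$, we are done. Otherwise, by \ref{A1}, there is a non-empty open $W'' \sub W'$ whose points are all at distance less than $5$ from $W_0$. Then $\delta(W_1, W'') \geq 5$.
\end{proof}

The next proposition is where rigidity enters. It allows us to slow down a pseudometric, and to identify distant sets almost for free, without losing admissibility.

\begin{prop}\label{p:slow}
Let $\delta_\ell$ be admissible on $D_\ell$ for $\ell = 1, \ldots, n$, and let $U \sub \bigcap_\ell D_\ell$ be open and non-empty. Let $I$ be a finite, non-empty set and let $\eps > 0$. There are a non-empty open $C \sub \cR$ and elements $a_i \in G$, for $i \in I$, such that $a_i C \sub U$ and the following hold for each $\ell$.
\begin{enumerate}
\item The sets $a_i C$ are at mutual $\delta_\ell$-distance at least $5$.
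\item The set $N_\ell = \{\alpha \in D_\ell : \delta_\ell(\alpha, \bigcup_i a_i C) < 2\}$ is open, and it carries an admissible pseudometric $\delta'_\ell$ with
\begin{align*}
\delta'_\ell(\alpha, \beta) &\leq \tfrac14 \delta_\ell(\alpha, \beta) && \text{whenever } \delta_\ell(\alpha, \beta) < 1, \\
\delta'_\ell(a_i \gamma, a_{i'} \gamma) &\leq \eps && \text{for all } \gamma \in C \text{ and } i, i' \in I.
\end{align*}
\end{enumerate}
\end{prop}
\begin{proof}
We first choose the elements $a_i$. After shrinking $U$, we may assume that each relation $\{\delta_\ell < 10\}$ has a gauge on $U$. Fix $\gamma \in U$ and $2n$ distinct times $t_{\ell,1}, t_{\ell,2}$ at which the radius of $\gamma$ in the $\ell$-th gauge lies in $(40,50)$ and in $(60,90)$, respectively. By Lemma~\ref{l:rays}, every ray in some open neighborhood $U_0 \sub U$ of $\gamma$ has $2n$ times with the same properties, occurring in the same order.

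By Lemma~\ref{l:separate}, there are non-empty open sets $W_i \sub U_0$, for $i \in I$, at mutual distance at least $5$ for every $\delta_\ell$. Pick $\gamma_i \in W_i$. By Fact~\ref{f:arcs}, there is $a_i \in G$ that maps an initial segment of $\gamma$ onto a long initial segment of $\gamma_i$ and matches the $2n$ marked points. If the segment of $\gamma_i$ is long enough, then $a_i \gamma \in W_i$.

On $\bigcap_i a_i^{-1} W_i$, consider the relations
\[
E_{\ell,i} = \{(\alpha, \alpha') : \delta_\ell(a_i \alpha, a_i \alpha') < 10\}.
\]
For a fixed $\ell$, pulling back the $\ell$-th gauge by the elements $a_i$ gives gauges for these relations that are synchronized at $\gamma$. They are then synchronized at every ray in an open neighborhood of $\gamma$. Fix an integer $w \geq 82 + 40/\eps$. Starting from such a neighborhood, apply Theorem~\ref{th:rigidity} once for each $\ell$. We obtain a non-empty open $C \sub \bigcap_i a_i^{-1} W_i$ on which, for each $\ell$, the relation of being joined inside $C$ by at most $w$ steps from $\bigcup_i E_{\ell,i}$ is tame. This choice satisfies (i).

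We now fix $\ell$ and drop it from the notation. Let $N^i$ be the set of rays in $D$ at distance less than $2$ from $a_i C$. These sets are open by \ref{A1}, they are at mutual distance at least $1$, and their union is $N$. Allow two kinds of moves in $N$:
\begin{itemize}
\item from $\alpha$ to $\beta$ when $\delta(\alpha, \beta) < 1$, at cost $\frac14 \delta(\alpha, \beta)$;
\item from $a_i \gamma'$ to $a_{i'} \gamma'$ when $\gamma' \in C$, at cost $\eps$.
\end{itemize}
Let $\delta'$ be the infimum of the total costs of finite sequences of moves. The two inequalities in (ii) are clear. A sequence of moves from $\alpha$ to $g\alpha$ has the form $(g_k \alpha)_k$ with $g_k \in G$. For every ray close to $\alpha$, the same group elements give a sequence of moves whose cost is at most slightly larger. This proves \ref{A1}.

For \ref{A2}, call $\gamma' \in C$ a \emph{shadow} of $\alpha \in N^i$ if $\delta(\alpha, a_i \gamma') < 2$. By \ref{A1} for $\delta$, every non-empty open subset of $N$ contains a non-empty open $U'$ for which there is $g \in G$ such that $g\alpha$ is a shadow of $\alpha$ for all $\alpha \in U'$.

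Let $\alpha, \beta \in U'$ be joined by a sequence of moves of cost less than $10$. At most $10/\eps$ of the moves are of the second kind, and those of the first kind have total $\delta$-length less than $40$. By merging consecutive moves of the first kind, we obtain a sequence of at most $41 + 20/\eps$ moves. Each of them is either of the second kind, or has $\delta$-length less than $2$ and stays in a single $N^i$.

Choose shadows for the terms of this sequence, using $g\alpha$ and $g\beta$ at its ends. Consecutive shadows are joined inside $C$ by at most two steps from $\bigcup_i E_i$. So $g\alpha$ and $g\beta$ are joined by at most $w$ such steps. Hence the relation $\{\delta' < 10\}$ on $U'$ is contained in a translate of a tame relation, and it is tame.
\end{proof}

\subsection{Schemes}

Let $\Lip(\delta)$ be the set of functions $D \to [0,1]$ that are $1$-Lipschitz for $\delta$. They need not be continuous in the topology of $\cR$. The set $\Lip(\delta)$ is compact in the topology of pointwise convergence.

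Let $\delta$ be one of the pseudometrics in Proposition~\ref{p:slow}, and let $C$, $a_i$, $N = \bigcup_i N^i$, and $\delta'$ be as given there. For each $i \in I$, let $\psi_i \colon [0,1] \to [0,1]$ be a $2$-Lipschitz surjection. Given $f' \in \Lip(\delta)$ and $f'' \in \Lip(\delta')$, put
\[
\sigma = \tfrac12 \delta\big(\,\cdot\,, \textstyle\bigcup_i a_i C\big) \ \text{ on } D, \qquad \phi = \psi_i \circ f'' \ \text{ on } N^i,
\]
and define
\[
f' \star f'' = \begin{cases} \med(\phi - \sigma,\ f',\ \phi + \sigma) & \text{on } N, \\ f' & \text{on } D \setminus N, \end{cases}
\]
where $\med$ denotes the median of three numbers. On $N$, the value of $f' \star f''$ lies between those of $f'$ and $\phi$. On the sets $a_i C$, it equals that of $\phi$.

\begin{lemma}\label{l:glue}
We have $f' \star f'' \in \Lip(\delta)$.
\end{lemma}
\begin{proof}
It suffices to consider $\alpha, \beta$ with $\delta(\alpha, \beta) < 1$ and $\alpha \in N$. If $\beta \in N$, then the two rays lie in the same $N^i$, and $\phi$ and $\sigma$ each change by at most $\frac12 \delta(\alpha, \beta)$. So each argument of the median changes by at most $\delta(\alpha, \beta)$, and so does the median. If $\beta \notin N$, then $\sigma(\beta) \geq 1$. The value at $\beta$ is then given by the same median, with $\phi(\alpha)$ in place of $\phi(\beta)$, and the same estimate applies.
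\end{proof}

\begin{defn}
We define \df{schemes} for admissible pseudometrics recursively. The set $\Lip(\delta)$ is a scheme for $\delta$. Given data as above, a scheme $P'$ for $\delta$, and a scheme $P''$ for $\delta'$, the set
\[
P' \star P'' = \{f' \star f'' : f' \in P',\ f'' \in P''\}
\]
is a scheme for $\delta$.
\end{defn}

A scheme for $\delta$ is a non-empty compact subset of $\Lip(\delta)$. The pullback of a scheme by $g \in G$ is a scheme for the pullback of $\delta$. We show that one more constraint can always be imposed on a finite list of schemes.

\begin{prop}\label{p:constraint}
For $\ell = 1, \ldots, n$, let $P_\ell$ be a scheme for an admissible pseudometric $\delta_\ell$ on $D_\ell$, and let $\lambda_\ell \in [0,1]$. Let $U \sub \bigcap_\ell D_\ell$ be open and non-empty, and let $\eps > 0$. Then there are schemes $Q_\ell \sub P_\ell$ for $\delta_\ell$, a non-empty open $C \sub \cR$, and a finite $F \sub G$ with $FC \sub U$ that have the following property. For all $(f_\ell)_\ell \in \prod_\ell Q_\ell$ and all $\gamma \in C$, there is $a \in F$ such that
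\[
|f_\ell(a\gamma) - \lambda_\ell| \leq \eps \quad \text{for all } \ell.
\]
\end{prop}
\begin{proof}
We argue by induction on the total number of operations $\star$ used to build the $P_\ell$, for all $n$ and $\eps$ at once.

Suppose first that $P_\ell = \Lip(\delta_\ell)$ for all $\ell$. Let $\Lambda \sub [0,2]$ be a finite $\eps/2$-dense set. Apply Proposition~\ref{p:slow} with $I = \Lambda^n$ and with $\eps/4$ in place of $\eps$, and put $F = \{a_i : i \in I\}$. Let $Q_\ell = \Lip(\delta_\ell) \star \Lip(\delta'_\ell)$, formed with the functions
\[
\psi_{\ell,i}(u) = \dist(2u + i_\ell,\ 2\Z).
\]
Let $f_\ell = f'_\ell \star f''_\ell \in Q_\ell$ and $\gamma \in C$. As $i$ varies, the values $f''_\ell(a_i \gamma)$ stay within $\eps/4$ of a single number $u_\ell \in [0,1]$. Choose $i \in I$ such that, for every $\ell$, the number $2u_\ell + i_\ell$ is within $\eps/2$ of $\lambda_\ell$ modulo $2$. Then $f_\ell(a_i \gamma) = \psi_{\ell,i}(f''_\ell(a_i \gamma))$ is within $\eps$ of $\lambda_\ell$.

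For the induction step, suppose that $P_1 = P' \star P''$, with the associated sets $N^i$ and functions $\psi_i$. If $U$ misses $N$, then $f' \star f'' = f'$ on $U$. In that case, we apply the induction hypothesis to $P', P_2, \ldots, P_n$, obtain $Q' \sub P'$, and take $Q_1 = Q' \star P''$.

Otherwise, shrink $U$ so that it lies in one $N^i$, and choose $\lambda''$ with $\psi_i(\lambda'') = \lambda_1$. Apply the induction hypothesis to $P', P'', P_2, \ldots, P_n$, with the targets $\lambda_1, \lambda'', \lambda_2, \ldots, \lambda_n$ and with $\eps/2$. This gives $Q' \sub P'$ and $Q'' \sub P''$, and we take $Q_1 = Q' \star Q''$. At the ray $a\gamma$ provided by the hypothesis, both $f'$ and $\psi_i \circ f''$ are within $\eps$ of $\lambda_1$. So is $f' \star f''$, which lies between them.
\end{proof}

\section{Universal minimal flows of homeomorphism groups of surfaces}\label{sec:umf}

\begin{theorem}\label{th:independent}
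There are continuous functions $f_\xi \colon \umf(G) \to [0,1]$, for $\xi \in 2^\N$, such that for all distinct $\xi_1, \ldots, \xi_n$ and all $g_1, \ldots, g_n \in G$, the map $z \mapsto (f_{\xi_\ell}(g_\ell z))_\ell$ sends $\umf(G)$ onto $[0,1]^n$.
\end{theorem}
\begin{proof}
Let $G_1 \sub G_2 \sub \cdots$ be non-empty finite subsets of $G$ with dense union. We construct schemes $P_b$ for $\delta_0$, indexed by the finite binary words $b$, such that $P_{b'} \sub P_b$ whenever $b'$ extends $b$. We start with $P_\emptyset = \Lip(\delta_0)$.

At stage $k \geq 1$, we first let each word of length $k$ inherit the scheme of its predecessor. We then go through the finitely many ways to choose $g_b \in G_k$ and $\lambda_b \in \{0, \frac1k, \ldots, 1\}$ for all words $b$ of length $k$. For each choice, we apply Proposition~\ref{p:constraint}, with $U = \cR$ and $\eps = 1/k$, to the pullbacks $\{f \circ g_b : f \in P_b\}$, and we shrink the schemes $P_b$ accordingly. By Lemma~\ref{l:rays}~(ii), we may enlarge the finite set $F$ so that the conclusion holds for all rays:
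\begin{equation}\label{eq:syndetic}
\forall (f_b)_b \in \textstyle\prod_b P_b \quad \forall \gamma \in \cR \quad \exists a \in F \quad \forall b \quad |f_b(g_b a \gamma) - \lambda_b| \leq 1/k.
\end{equation}
This remains true when the schemes are shrunk further.

By compactness, for each $\xi \in 2^\N$ there is a function $f_\xi$ in $\bigcap_k P_{\xi|k}$. We regard it as a function on $G$ through the bijection $g \mapsto g\gamma_0$. Since $|f_\xi(vg) - f_\xi(g)| \leq 10\|v\|/\rho$, it extends continuously to $\Sam(G)$. We restrict it to a fixed minimal subflow, which we identify with $\umf(G)$.

Let $\xi_1, \ldots, \xi_n$ be distinct and let $g_1, \ldots, g_n \in \bigcup_k G_k$. Take $k$ so large that the words $\xi_\ell|k$ are distinct and all $g_\ell$ lie in $G_k$, and let $\lambda_1, \ldots, \lambda_n \in \{0, \frac1k, \ldots, 1\}$. By \eqref{eq:syndetic}, there is a finite $F$ such that the closed set
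\[
\{z \in \Sam(G) : \exists a \in F \ \forall \ell \ |f_{\xi_\ell}(g_\ell a z) - \lambda_\ell| \leq 1/k\}
\]
contains $G$. It is therefore all of $\Sam(G)$. As $\umf(G)$ is invariant and $k$ is arbitrarily large, the map in the statement has dense image, so it is onto. The case of arbitrary $g_\ell$ follows, because the map depends continuously on $(g_\ell)_\ell$ in the uniform norm.
\end{proof}

\begin{theorem}\label{th:weight}
The $\pi$-weight of $\umf(G)$ is $2^{\aleph_0}$.
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{l:weight}~(i). Suppose that there is a $\pi$-base of size less than $2^{\aleph_0}$. The open sets $O_\xi = \{z : f_\xi(z) > 1/2\}$ are non-empty, so some member $O$ of the $\pi$-base is contained in infinitely many of them. By minimality, there are $g_1, \ldots, g_n \in G$ with $\bigcup_\ell g_\ell^{-1} O = \umf(G)$. Choose distinct $\xi_1, \ldots, \xi_n$ with $O \sub O_{\xi_\ell}$ for all $\ell$. By Theorem~\ref{th:independent}, there is a point $z$ with $f_{\xi_\ell}(g_\ell z) = 0$ for all $\ell$. But $g_\ell z \in O \sub O_{\xi_\ell}$ for some $\ell$, a contradiction.
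\end{proof}

Corollary~\ref{c:intro:hp} now follows from Lemma~\ref{l:weight}~(ii).

\begin{cor}\label{c:meager}
$\umf(G)$ has no comeager orbit, and all orbits in $\Phi(\Sigma)$ are meager.
\end{cor}
\begin{proof}
The first assertion follows from Theorem~\ref{th:weight} and Lemma~\ref{l:weight}~(iii).

For the second, we use the easy half of Rosendal's criterion (see \cite{BMT}). Let $V = \{g \in G : \|g\| < \rho/2\}$. Countably many right translates of $V$ cover $G$. So if some orbit is not meager, then there is a chain $c$ such that $Vc$ is dense in a non-empty open set $U \sub \Phi$. The chains of rays are dense in $\Phi$ by Fact~\ref{f:minimal}. By Lemma~\ref{l:ambient} and Proposition~\ref{p:split}, there are non-empty open $W, W' \sub U$ such that no $g$ with $\|g\| < \rho$ maps a ray in $W$ to a ray in $W'$. But some $g \in VV^{-1}$ maps a point of $W$ into $W'$. It then does so for an open set of chains, and hence for a ray, a contradiction.
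\end{proof}

Sections~\ref{sec:schemes} and~\ref{sec:umf} use winding only through Lemma~\ref{l:ambient}, Proposition~\ref{p:split}, and Theorem~\ref{th:rigidity}. The proofs of the last two are essentially two-dimensional, and we do not know what happens in higher dimensions.

\begin{question}
Let $X$ be a sphere of dimension at least $3$ or the Hilbert cube. Is the $\pi$-weight of $\umf(\Homeo(X))$ uncountable?
\end{question}

\begin{thebibliography}{GTWZ}

\bibitem[BB]{BB} B.~Balcar and A.~B{\l}aszczyk, \emph{On minimal dynamical systems on Boolean algebras}, Comment. Math. Univ. Carolin. \textbf{31} (1990), 7--11.

\bibitem[BCV]{BCV} G.~Basso, A.~Codenotti, and A.~Vaccaro, \emph{Surfaces and other Peano continua with no generic chains}, Duke Math. J. \textbf{174} (2025), 3135--3196.

\bibitem[BT]{BT} G.~Basso and T.~Tsankov, \emph{Topological dynamics of kaleidoscopic groups}, Adv. Math. \textbf{416} (2023), 108915.

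\bibitem[BZ]{BZ} G.~Basso and A.~Zucker, \emph{Topological groups with tractable minimal dynamics}, arXiv:2412.05659.

\bibitem[BMT]{BMT} I.~Ben~Yaacov, J.~Melleray, and T.~Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. \textbf{27} (2017), 67--77.

\bibitem[CF]{CF} D.~Calegari and M.~H.~Freedman, \emph{Distortion in transformation groups}, with an appendix by Y.~de~Cornulier, Geom. Topol. \textbf{10} (2006), 267--293.

\bibitem[GTWZ]{GTWZ} E.~Glasner, T.~Tsankov, B.~Weiss, and A.~Zucker, \emph{Bernoulli disjointness}, Duke Math. J. \textbf{170} (2021), 615--651.

\bibitem[G]{Gut} Y.~Gutman, \emph{Minimal actions of homeomorphism groups}, Fund. Math. \textbf{198} (2008), 191--215.

\bibitem[GTZ]{GTZ} Y.~Gutman, T.~Tsankov, and A.~Zucker, \emph{Universal minimal flows of homeomorphism groups of high-dimensional manifolds are not metrizable}, Math. Ann. \textbf{379} (2021), 1605--1622.

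\bibitem[KPT]{KPT} A.~S.~Kechris, V.~G.~Pestov, and S.~Todor\v{c}evi\'c, \emph{Fra\"\i ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

\bibitem[K]{Kwi} A.~Kwiatkowska, \emph{Universal minimal flows of generalized Wa\.zewski dendrites}, J. Symb. Log. \textbf{83} (2018), 1618--1632.

\bibitem[Mo]{Moi} E.~E.~Moise, \emph{Geometric topology in dimensions 2 and 3}, Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem[My]{Myc} J.~Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

\bibitem[P1]{Pes98} V.~G.~Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4149--4165.

\bibitem[P2]{Pes06} V.~G.~Pestov, \emph{Dynamics of infinite-dimensional groups}, University Lecture Series 40, American Mathematical Society, 2006.

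\bibitem[U]{Usp} V.~V.~Uspenskij, \emph{On universal minimal compact $G$-spaces}, Topology Proc. \textbf{25} (2000), 301--308.

\bibitem[Z]{Zuc} A.~Zucker, \emph{Maximally highly proximal flows}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2220--2240.

\end{thebibliography}

\end{document}
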